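\documentclass[pra,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\ri}{{\mathrm i}}
\newcommand{\re}{{\mathrm e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bk}{{\bm k}}
\newcommand{\br}{{\bm r}}
\newcommand{\bd}{{\bm\delta}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Arbitrary non-Abelian gauge fields in shaken optical lattices\\
and their cost in tunneling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lattice shaking acts in the same way on all internal states of an atom. We show that, combined with static on-site spin fields, it nevertheless generates every U($N$) lattice gauge field, and we determine how much tunneling this costs as $N$ grows. In the square lattice, one explicit waveform produces all U($N$) fields up to an error $\ve$, with a tunneling proportional to $\ve$ and independent of $N$ and of the system size. Fields with a finite gauge group are obtained exactly. In the hexagonal lattice, a single waveform yields every SU(2), orthogonal, and symplectic field exactly, retaining 36\% of the bare tunneling. We prove that such $N$-independent amplitudes are possible precisely below a mean coordination number of four. From this threshold on, for example in triangular and cubic lattices, the best possible amplitude scales as $1/N$ for spin-independent driving, and as $1/\sqrt N$ if the on-site levels are modulated individually.
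\end{abstract}

\maketitle

Non-Abelian gauge fields underlie spin-orbit coupling and many topological phases, and much effort goes into creating them for ultracold atoms \cite{Goldman2014}. On a lattice, such a field assigns a unitary $N\times N$ matrix to each link. These matrices can be assembled from state-selective laser-assisted tunneling \cite{Osterloh2005}, from modulated photonic couplers with one tone per matrix element \cite{Li2020}, or in synthetic frequency dimensions \cite{Cheng2024}. Additional lattice sites can replace the internal states \cite{Kosior2014}, and give access to arbitrary O($N$) fields in acoustic crystals \cite{Dai2026}. Arbitrary complex tunneling amplitudes \cite{Kum2026} and very general Hamiltonians \cite{Onorati2026} can be synthesized when many local terms are driven independently.

Lattice shaking \cite{Eckardt2017} needs far less dynamical control, since it applies one homogeneous force to all sites and spin states. Shaped waveforms give tunable Abelian fluxes \cite{Struck2012,Verdeny2014}, and Hauke \emph{et al.}\ \cite{Hauke2012} discovered that a static spin-dependent potential converts shaking into an SU(2) gauge field. With uniform spin mixing, their Wilson loops are rotations about a common axis, which therefore commute, and those of the nearest-neighbor hexagonal lattice are trivial. With Raman mixing, they found numerically that the loop around a plaquette can be a generic SU(2) matrix. To our knowledge, it has remained open whether a \emph{prescribed} configuration of link matrices can be produced in this way, whether $N>2$ is accessible, and how much tunneling must be given up. In this letter, we answer these questions. We construct drives for all U($N$) fields, without auxiliary sites or levels, and prove that their amplitudes scale optimally with $N$.

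\paragraph*{Basic scheme.}
We consider bosons or fermions with $N$ internal states, described by
\begin{equation}
\hat H=-J\sum_{\la ij\ra}\hat{\bm a}_i^\dag\hat{\bm a}_j
+\sum_i\hat{\bm a}_i^\dag[h_i+v_i(t)]\hat{\bm a}_i+\hat H_\text{int}.
\end{equation}
Here, $\hat H_\text{int}$ depends only on the total occupations of the sites, and the drive $v_i(t)$ is a scalar with period $T=2\pi/\omega$ and zero mean. As in Ref.~\cite{Hauke2012}, the static fields are resonant with the drive, $h_i=\hbar\omega\sum_a n_{ia}P_{ia}$, with integers $n_{ia}$ and eigenprojectors $P_{ia}$.

We remove $h_i+v_i(t)$ by a time-dependent gauge transformation, which leaves $\hat H_\text{int}$ unchanged. The time average $\la\cdot\ra_T$ then gives $\hat H_\text{eff}=-J\sum_{\la ij\ra}\hat{\bm a}_i^\dag M_{ij}\hat{\bm a}_j+\hat H_\text{int}$, where
\begin{align}
M_{ij}&=\sum_{a,b}f_{ij}(n_{ia}-n_{jb})\,P_{ia}P_{jb},\label{eq:M}\\
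f_{ij}(\nu)&=\big\la\re^{\ri[\chi_i(t)-\chi_j(t)+\nu\omega t]}\big\ra_T,
\end{align}
and $\hbar\dot\chi_i=v_i$. For shaking with a force $\bm F(t)$, one has $\chi_i=\bk(t)\cdot\br_i$ with $\hbar\dot\bk=-\bm F$. In that case, $f_{ij}$ depends only on the bond vector $\br_i-\br_j$.

All our statements refer to $\hat H_\text{eff}$. If the transformed Hamiltonian has norm at most $\Lambda$, the exact and effective evolutions over one period differ by at most $(\Lambda T/\hbar)^2$. Their difference at a given stroboscopic time thus vanishes as $1/\omega$.

We say that a gauge field $U_{ij}=U_{ji}^\dag\in\mathrm U(N)$ is realized with \emph{amplitude} $\eta>0$ and \emph{error} $\ve$ if there are local basis changes $g_i\in\mathrm U(N)$ such that
\begin{equation}\label{eq:def}
\|g_i^\dag M_{ij}g_j-\eta U_{ij}\|\le\ve\eta
\end{equation}
on every link, in operator norm. The effective tunneling is then $\eta J$, and for $\ve=0$ the realization is exact.

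\paragraph*{One waveform for the square lattice.}
Fix an integer $K\ge2$, and let $\theta=\pi/(8K-2)$. Our waveform is
\begin{equation}\label{eq:wave}
\begin{split}
\chi(t)&=-2\arg Q(\re^{\ri\omega t}),\\
Q(w)&=\sum_{m=0}^{2K-2}\cos[(2m+1)\theta]\,w^m .
\end{split}
\end{equation}
It comes from the classical Carath\'eodory--Fej\'er problem \cite{CF1911}, and it has $2K-1$ identical sidebands:
\begin{equation}\label{eq:flat}
\la\re^{\ri\chi(t)+\ri\nu\omega t}\ra_T=\eta_K\equiv2\sin\frac{\pi}{8K-2}
\end{equation}
for $0\le\nu\le2K-2$.

To check this, note that the coefficients $q_m$ of $Q$ are positive and strictly decreasing. By the Enestr\"om--Kakeya theorem, $Q$ has no zeros for $|w|\le1$, so $\chi$ is smooth and periodic. Summing cosines gives
\[
\eta_K\sum_{j\le m}q_j=\sin[(2m+2)\theta]=q_{2K-2-m}.
\]
Hence the first $2K-1$ Taylor coefficients of $w^{2K-2}Q(1/w)/Q(w)$ all equal $\eta_K$. For $w=\re^{\ri\omega t}$ this function is $w^{2K-2}\re^{\ri\chi}$, which proves Eq.~(\ref{eq:flat}).

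We now shake a square lattice (unit spacing, open boundaries) with this waveform along both axes, one of them delayed:
\begin{equation}\label{eq:kxy}
k_x=\chi(t),\qquad k_y=\chi(t-T/K)+2\pi/K .
\end{equation}
The constant in $k_y$ is a choice of gauge. Each site carries a ladder of $K$ levels on top of a spin-independent tilt, $n_{ia}=a+(K-1)(x_i+y_i)$ with $a=0,\dots,K-1$. The levels may be degenerate or absent. On a link in a positive direction, all transitions have $\nu=a-b+K-1$, and so lie in the range of Eq.~(\ref{eq:flat}). With $\zeta=\re^{2\pi\ri/K}$, the sidebands are $\eta_K$ along $x$ and $\eta_K\zeta^{a-b}$ along $y$. Equation~(\ref{eq:M}) becomes
\begin{equation}\label{eq:GG}
M_{ij}=\eta_K\times\begin{cases}1&\text{along }x,\\ G_iG_j^\dag&\text{along }y,\end{cases}
\end{equation}
where $G_i=\sum_a\zeta^aP_{ia}$ can be any unitary with $G_i^K=1$.

Apart from this last restriction, Eq.~(\ref{eq:GG}) describes the most general gauge field. Indeed, we can always gauge the $x$-links to unity, set $G_i=1$ on one row, and define $G_i=U_{ij}G_j$ recursively along the columns. Rounding the eigenvalues of $G_i$ to the nearest $K$th root of unity changes $G_i$ by at most $\pi/K$. We round only after the recursion, so errors do not accumulate.

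The drive (\ref{eq:kxy}) therefore realizes \emph{every} U($N$) field with error $\ve=2\pi/K$ and amplitude $\eta_K>\ve/8$, for all $N$ and all system sizes. The field enters only through the static projectors $P_{ia}$. If the $U_{ij}$ belong to a finite group whose elements obey $G^K=1$, then so do the $G_i$, and the realization is exact. For instance, all configurations of the quaternion group are obtained with $\eta_4\approx0.21$. For general fields some error is unavoidable: on a large square lattice, any fixed waveform realizes only a set of measure zero exactly \cite{supp}.

\paragraph*{Exact gauge fields in the hexagonal lattice.}
Removing every second $y$-link gives the hexagonal lattice in its brick-wall form \cite{Tarruell2012}. Now each site belongs to at most one $y$-link, so the pair $G_i,G_j$ can be chosen separately on each of them. Let us take $K=2$, for which the $G_i$ are arbitrary Hermitian unitaries. We use the well-known factorization into two reflections,
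\begin{equation}
\begin{pmatrix}\re^{\ri\varphi}&0\\0&\re^{-\ri\varphi}\end{pmatrix}
=\begin{pmatrix}0&1\\1&0\end{pmatrix}
\begin{pmatrix}0&\re^{-\ri\varphi}\\ \re^{\ri\varphi}&0\end{pmatrix}.
\end{equation}
Applied to pairs of eigenvalues, it shows that a unitary has the form $G_iG_j^\dag$ whenever its spectrum, with multiplicities, is invariant under complex conjugation. This holds throughout SU(2), O($N$), and the compact symplectic groups, and gauging away the $x$-links does not leave these groups.

Thus, every such field, however inhomogeneous, is realized \emph{exactly} by one waveform, with
\begin{equation}
\eta_2=2\sin(\pi/14)\approx0.445 .
\end{equation}
For spin $1/2$, the static field is a Zeeman field of constant splitting $\hbar\omega$ and site-dependent direction $\bm e_i$. The $y$-links read $\bm e_i\cdot\bm e_j+\ri(\bm e_i\times\bm e_j)\cdot\bm s$, with Pauli matrices $\bm s$.

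In the regular hexagonal lattice the three bond vectors add up to zero, so that they cannot be shaken independently. A sublattice offset overcomes this constraint and replaces the tilt. A single smooth waveform then gives the same fields exactly, for any $\eta<\frac{3\sqrt3}{2\pi}\eta_2\approx0.368$ \cite{supp}.

\paragraph*{A threshold at coordination number four.}
Let us turn to a general finite cluster of $V$ sites, whose bond vectors take $d$ different values $\pm\bd_1,\dots,\pm\bd_d$ up to sign. We call it \emph{sparse} if every nonempty set of $V'$ of its sites contains fewer than $2V'$ links, i.e., has a mean coordination number below four. Otherwise we call it \emph{dense}.

All finite pieces of the square, hexagonal, kagom\'e, and diamond lattices are sparse, because at least one link leaves each set of sites. A $4\times4$ rhombus of the triangular lattice (16 sites, 33 links) is dense, as is a $3\times3\times3$ cube (27 sites, 54 links). Our central result consists of three statements, which are proved in the supplemental material \cite{supp}.

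(i) \emph{On any cluster, shaking realizes every U($N$) field exactly with $\eta=c/N$, where $c>0$ is independent of $N$.} The static fields are fixed once, and the target enters only through the waveform. If the sites can be colored with three colors such that neighbors differ, any $c<1/(6d\sqrt V)$ is allowed. The same holds for periodic fields on an infinite lattice, with $V$ the size of a suitable unit cell.

(ii) \emph{On a sparse cluster, shaking realizes every U($N$) field with any error $0<\ve\le1$ and with $\eta=c'\ve$, where $c'>0$ depends only on $d$.} Here the waveform is fixed, and the target enters only through the static fields.

(iii) \emph{For a dense cluster there are constants $\ve_0>0$ and $C$, independent of $N$, such that the fields realizable with error $\ve_0$ and $\eta\ge C/N$ have Haar measure at most $\re^{-N^2}$.} This holds for all static fields $h_i$ and all scalar drives $v_i(t)$, even if both are tailored to the target. It covers superlattice and site-resolved modulation as well as shaking.

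At any fixed small error, the best amplitude that can be guaranteed for all fields is therefore of order one on sparse clusters and of order $1/N$ on dense ones. No intermediate behavior occurs.

The origin of the threshold is simple. Each site offers two unitary matrices, the eigenbasis of $h_i$ and the gauge $g_i$. A global rotation is redundant, which leaves $2V-1$ matrices, whereas each link demands one. If the links outnumber the available matrices, of order $N^2$ parameters have to come from the drive. By Parseval's identity, the drive has only of order $1/\eta^2$ sidebands strong enough to matter, and this forces $\eta\lesssim1/N$. The proof turns this count into an estimate that is uniform in $N$ and stable against errors.

\paragraph*{Spin-dependent modulation.}
One may hope to escape (iii) by a state-dependent drive, such as a modulated magnetic gradient \cite{Jotzu2015}. Let us allow the energy of every level on every site to be modulated independently, keeping the on-site eigenbases static. This changes the exponent, but not the threshold:

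(iv) \emph{With such drives, (i) and (iii) hold with $c/\sqrt N$ and $C/\sqrt N$ in place of $c/N$ and $C/N$, for suitable constants depending on the cluster.}

\paragraph*{Conclusion.}
Spin-independent shaking in a static spin texture is a universal source of non-Abelian lattice gauge fields, and it preserves SU($N$)-symmetric interactions. Its cost at large $N$ is decided by the connectivity of the lattice alone. The hexagonal lattice is the most favorable case for experiments, since it combines exact link matrices with strong tunneling and a single waveform. The price is site-resolved control of the static fields. The constants in (i)--(iv) are far from optimized, and the bounds (iii) and (iv) concern the scaling with $N$ rather than small values of $N$. Whether the linear dependence on $\ve$ in (ii) can be improved remains open.

\newpage
\begin{widetext}
{\bf \LARGE Supplemental Material}
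\end{widetext}
\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{equation}{0}

\section{Synthesis of the waveform}

\subsection{Attainable Fourier coefficients}\label{sec:convex}

We first recall a standard argument from relaxed control \cite{Warga1972}. Let $\phi(t,k)$ be a bounded, Lipschitz, vector-valued function, periodic in $t$. Let $\mathcal R$ be the set of averages $\la\phi(t,k(t))\ra_T$ over smooth periodic controls $k(t)$. Then the closure $\overline{\mathcal R}$ is convex, its interior points belong to $\mathcal R$, and its support function is
\begin{equation}\label{eq:support}
\sigma(c)\equiv\sup_{x\in\mathcal R}c\cdot x=\big\la\sup_k c\cdot\phi(t,k)\big\ra_T .
\end{equation}

To see this, take controls $k_s$ with averages $x_s$, and weights $\lambda_s\ge0$ that sum to one. Cut the period into many slots, follow $k_s$ for a fraction $\lambda_s$ of each slot, and smooth the result by a narrow convolution. The new average is continuous in $\lambda$, and approximates $\sum_s\lambda_sx_s$ uniformly to any accuracy. This proves convexity.

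An interior point $x$ of $\overline{\mathcal R}$ is the center of a ball contained in a simplex with vertices in $\mathcal R$. The above construction gives a continuous map $\Psi$ from the simplex to $\mathcal R$ that moves points by less than the radius of the ball. By Brouwer's theorem, $x'\mapsto x+x'-\Psi(x')$ has a fixed point in the ball, and so $x=\Psi(x')\in\mathcal R$.

Finally, piecewise smooth controls give points of $\overline{\mathcal R}$. Choosing a nearly optimal constant $k$ in each slot yields Eq.~(\ref{eq:support}).

For shaking, we apply this to finitely many sidebands $f_l(\nu)=\la\re^{\ri\bk\cdot\bd_l+\ri\nu\omega t}\ra_T$. Then
\[
c\cdot\phi=\mathrm{Re}\sum_l\psi_l(t)\re^{\ri\bk\cdot\bd_l},\qquad
\psi_l=\sum_\nu c_{l\nu}\re^{\ri\nu\omega t}.
\]
Averaging over all $\bk$ with the nonnegative weight $1+\cos(\bk\cdot\bd_l+\arg\psi_l)$ shows that the supremum over $\bk$ is at least $|\psi_l|/2$, for each $l$. Hence
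\begin{equation}\label{eq:L1}
\sigma(c)\ge\frac1{2d}\sum_l\la|\psi_l|\ra_T .
\end{equation}

\subsection{Regular hexagonal lattice}

Let $\bd_{1,2,3}$ point from sublattice $B$ to sublattice $A$. We choose the levels $a=0,1$ on $B$ and $a+n_0+1$ on $A$. The transitions are then at $\nu=n_0+\nu'$, with $\nu'=0,1,2$. The directions $\bd_{1,2}$ form zigzag chains, which play the role of the $x$-links. Accordingly, let $\xi_1=\xi_2=k_x$ and $\xi_3=k_y$ be the functions (\ref{eq:kxy}) for $K=2$, and let $x$ be the vector of their nine sidebands at the orders $\nu'$.

Define $\Phi(t)\in(-\pi,\pi]$ by $\Phi=\sum_l\xi_l-3n_0\omega t$ modulo $2\pi$. The three conditions
\begin{equation}
\bk\cdot\bd_l=\xi_l-n_0\omega t-\Phi/3\pmod{2\pi}
\end{equation}
are compatible with $\sum_l\bd_l=0$. They have a piecewise smooth solution, for which
\[
f_l(n_0+\nu')=\la\re^{\ri\xi_l+\ri\nu'\omega t}\,\re^{-\ri\Phi/3}\ra_T .
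\]
As $n_0\to\infty$, $\Phi$ becomes equidistributed on every time interval. The mean of $\re^{-\ri\Phi/3}$ is $\gamma=3\sqrt3/(2\pi)$, so these coefficients tend to $\gamma x$.

Since $\la|\psi_l|\ra_T\ge\max_\nu|c_{l\nu}|$, Eq.~(\ref{eq:L1}) shows that $\overline{\mathcal R}$ contains a ball around the origin whose radius is independent of $n_0$. By convexity, for any $0<\lambda<1$ the point $\lambda\gamma x$ is interior once $n_0$ is large enough. It is therefore produced exactly by a smooth waveform, which gives Eq.~(\ref{eq:GG}) with the amplitude $\lambda\gamma\eta_2$.

\subsection{Independent control of all transitions}\label{sec:program}

Consider $L$ levels $n_\alpha$ such that sums of four of them, with repetitions allowed, coincide only if they have the same terms. By the Bose--Chowla theorem \cite{Bose1962}, such integers exist below $(2L)^4$. In particular, the differences $n_\alpha-n_\beta$ with $\alpha\ne\beta$ are distinct. We claim that a smooth waveform produces any sidebands at these differences that satisfy
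\begin{equation}\label{eq:ball}
\sum_{\alpha\ne\beta}|f_l(n_\alpha-n_\beta)|^2<\frac1{(6d)^2}\quad\text{for each }l .
\end{equation}

We use the fourth-moment method for series with gaps \cite{Rudin1960}. Let $\psi=\sum_{\alpha\ne\beta}c_{\alpha\beta}\re^{\ri(n_\alpha-n_\beta)\omega t}$, and let $\|\cdot\|_2$ denote the Hilbert--Schmidt norm. In $\la|\psi|^4\ra_T$, each of the four factors contributes one level with a positive sign and one with a negative sign. A term survives only if the positive levels are a permutation of the negative ones. As $\alpha\ne\beta$, this permutation has no fixed point, which leaves nine possibilities.

Each possibility is bounded by a trace of four, or by a product of two traces of two, of the matrices $(|c_{\alpha\beta}|)$ and $(|c_{\beta\alpha}|)$. It is thus at most $\|c\|_2^4$. H\"older's inequality now gives
\begin{equation}\label{eq:holder}
\la|\psi|\ra_T\ge\frac{\la|\psi|^2\ra_T^{3/2}}{\la|\psi|^4\ra_T^{1/2}}\ge\frac{\|c\|_2}{3}.
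\end{equation}
By Eq.~(\ref{eq:L1}), $\sigma(c)\ge\sum_l\|c_l\|_2/(6d)$. The right-hand side is the support function of the region (\ref{eq:ball}). This open region therefore lies in $\overline{\mathcal R}$, and hence in $\mathcal R$.

\section{Construction of the gauge fields}

From now on, $u_i$ is a unitary whose columns are eigenvectors of $h_i$. Except in Sec.~\ref{sec:sparse}, the indices $a,b=1,\dots,N$ label these columns. With $\circ$ the entrywise product, Eq.~(\ref{eq:M}) reads
\begin{equation}\label{eq:schur}
M_{ij}=u_i\,[S_{ij}\circ(u_i^\dag u_j)]\,u_j^\dag,
\end{equation}
where $(S_{ij})_{ab}=f_{ij}(n_{ia}-n_{jb})$.

\subsection{Arbitrary clusters: proof of (i)}\label{sec:any}

We color the sites such that neighbors differ, and assign one basis to each color. We require
\begin{equation}\label{eq:kappa}
|(u_i^\dag u_j)_{ab}|\ge\kappa/\sqrt N
\end{equation}
on all links, with $\kappa>0$ independent of $N$. For three colors we can take $\kappa=1$, because three mutually unbiased bases exist in every dimension \cite{Durt2010}.

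For more colors, let $\mathcal F$ be the discrete Fourier transform, and $\Pi_k$ its projector on the eigenvalue $\ri^k$. We use the bases
\[
u(\vartheta)=\sum_{k=0}^3\re^{\ri k\vartheta}\Pi_k=\sum_{m=0}^3b_m\mathcal F^m
\]
with distinct angles in $[0,\pi/2)$. Their overlaps are again of this form, with $0<|\vartheta|<\pi/2$. From $|b_m|=|\sin2\vartheta|/|4\sin(\vartheta/2-m\pi/4)|$, all $b_m$ are nonzero, $|b_0|\ne|b_2|$, and $|b_1|\ne|b_3|$. The matrices $\mathcal F^0$ and $\mathcal F^2$ are permutations. On their support, the entries of $u(\vartheta)$ stay bounded away from zero as $N\to\infty$. Elsewhere, they have modulus at least $\big||b_1|-|b_3|\big|/\sqrt N$. This proves Eq.~(\ref{eq:kappa}) for large $N$. For the finitely many remaining $N$, generic bases have no vanishing overlaps.

We now give each site its own $N$ levels from Sec.~\ref{sec:program}, and prescribe
\begin{equation}\label{eq:quot}
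(S_{ij})_{ab}=\eta\,\frac{(u_i^\dag U_{ij}u_j)_{ab}}{(u_i^\dag u_j)_{ab}} .
\end{equation}
Then $M_{ij}=\eta U_{ij}$. Each link has $\|S_{ij}\|_2\le\eta N/\kappa$, and there are at most $V$ links per direction. Condition (\ref{eq:ball}) thus holds for $\eta<\kappa/(6d\sqrt V N)$. For a periodic field, we repeat the levels and bases with a unit cell that is compatible with a periodic coloring.

\subsection{Sparse clusters: proof of (ii)}\label{sec:sparse}

The links of a sparse cluster split into a forest and a pseudoforest, i.e., a graph with at most one cycle per connected component \cite{Whiteley1988}. This follows from Edmonds' theorem \cite{Edmonds1965}: a set splits into independent sets of two matroids if every subset $X$ obeys $|X|\le r_1(X)+r_2(X)$, where $r_{1,2}$ are the ranks. Forests and pseudoforests are the independent sets of two matroids, whose ranks add over the connected components of $X$. A component that is a tree obeys the inequality trivially. Any other component, on $V'$ sites, has $r_1+r_2=2V'-1$, and obeys it by sparsity.

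We gauge the target to unity on the forest. Each component of the pseudoforest is a tree plus at most one extra link. We root this tree at an endpoint $r$ of the extra link, or anywhere if there is none. For $i\ne r$, we define $G_i$ recursively from its parent $j$, by $G_i=U_{ij}G_j$ for $j\ne r$ and by $G_i=U_{ir}$ for $j=r$. The matrix $G_r$ has not been used so far. We set $G_r=U_{rj}G_j$ if there is an extra link $rj$, and $G_r=1$ otherwise. Every link now has the form
\begin{equation}\label{eq:ss}
U_{ij}=G_i^{\,s}\,(G_j^\dag)^{s'},\qquad s,s'\in\{0,1\},
\end{equation}
with exponents that depend only on the graph.

As in the main text, we round each $G_i$ to $\sum_{a=0}^{K-1}\zeta^aP_{ia}$, which causes an error of at most $2\pi/K$ per link. Each site has at most $2d$ neighbors, so $2d+1$ colors suffice. We define the \emph{type} of a site as its color together with its exponents in the $2d$ directions $\pm\bd_l$ (zero where a link is missing). There are at most $\mu=(2d+1)4^d$ types.

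Each type $\tau$ receives its own $K$ levels $n_{\tau a}$ from Sec.~\ref{sec:program}. For types of different color we prescribe
\begin{equation}
f_l(n_{\tau a}-n_{\tau'b})=\eta\,\zeta^{sa-s'b},
\end{equation}
where $s$ and $s'$ are the exponents of $\tau$ and $\tau'$ for a link with $\br_i-\br_j=\bd_l$. Equation~(\ref{eq:M}) then gives $\eta$ times the rounded version of Eq.~(\ref{eq:ss}). Condition (\ref{eq:ball}) holds for $\eta<1/(6d\mu K)$. Taking $K=\lceil2\pi/\ve\rceil<8/\ve$ proves (ii), with $c'=1/(48d\mu)$.

\subsection{Spin-dependent modulation: the construction for (iv)}

If each level has its own phase $\chi_{ia}(t)$, Eq.~(\ref{eq:schur}) holds with
\begin{equation}\label{eq:Sdiag}
(S_{ij})_{ab}=\la\re^{\ri\chi_{ia}-\ri\chi_{jb}}\ra_T .
\end{equation}
We apply Sec.~\ref{sec:convex} with these phases as controls. The support function is the maximum of $\mathrm{Re}\sum c^{ij}_{ab}\re^{\ri\chi_{ia}-\ri\chi_{jb}}$ over all phases, the sum running over $a$, $b$, and the $E$ links.

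Select one link $ij$. Draw the phases on all sites other than $i$ independently and uniformly, and choose $\chi_{ia}$ to make $\re^{\ri\chi_{ia}}\sum_bc^{ij}_{ab}\re^{-\ri\chi_{jb}}$ nonnegative. All other links average to zero. The last sum has fourth moment at most $2\|c^{ij}_{a\cdot}\|_2^4$. As in Eq.~(\ref{eq:holder}), its mean modulus is therefore at least $\|c^{ij}_{a\cdot}\|_2/\sqrt2$. Averaging over the selected link gives
\[
\sigma(c)\ge\frac1{\sqrt2E}\sum_{ij}\sum_a\|c^{ij}_{a\cdot}\|_2 .
\]
Thus all matrices $S_{ij}$ whose rows have norm below $1/(\sqrt2E)$ are attainable simultaneously. The rows of Eq.~(\ref{eq:quot}) have norm at most $\eta\sqrt N/\kappa$. Every field is hence realized exactly for $\eta<\kappa/(E\sqrt{2N})$.

\section{Upper bounds on the tunneling}

We now prove (iii) and the corresponding part of (iv). We may restrict the field to a set of $V$ sites that contains $E\ge2V$ links. Let $\ve=1/m$, with an integer $m\ge2$ to be fixed below. Our strategy, which goes back to Warren \cite{Warren1968}, is to approximate all realizable fields by polynomial families of too small a dimension, and then to count sign patterns.

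\subsection{Reduction to polynomial families}\label{sec:poly}

Suppose that $U$ is realized with error $\ve$. With $y_i=g_i^\dag u_i$, we define
\begin{equation}\label{eq:X}
X_{ij}=y_i\,[\tilde S_{ij}\circ(u_i^\dag u_j)]\,y_j^\dag .
\end{equation}
In both cases below, we choose $\tilde S_{ij}$ such that
\begin{equation}\label{eq:trunc}
\|(\tilde S_{ij}-S_{ij}/\eta)\circ(u_i^\dag u_j)\|_2\le\ve\sqrt N .
\end{equation}
Together with Eq.~(\ref{eq:def}), this implies
\begin{equation}\label{eq:XU}
\|X_{ij}-U_{ij}\|_2\le2\ve\sqrt N .
\end{equation}

\emph{Scalar drives.} Assume $\eta\ge2\sqrt E/(\ve N)$. We obtain $\tilde S_{ij}$ from $S_{ij}/\eta$ by deleting all entries of modulus at most $\ve$. Equation~(\ref{eq:trunc}) holds because $\|u_i^\dag u_j\|_2=\sqrt N$. Since $\sum_\nu|f_{ij}(\nu)|^2\le1$, at most $(\ve\eta)^{-2}\le N^2/(4E)$ sidebands survive on each link. Their values amount to at most $N^2/2$ real parameters in total.

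We must also specify a \emph{pattern}, which states for each link which entries share a sideband and which are deleted. Entries share a sideband when one of $N^4$ linear forms in the $2N$ levels vanishes. The set of vanishing forms is determined by its span, and hence by a list of $2N$ forms. A link therefore has at most $N^{8N}2^{N^2}\le\re^{4N^2}$ patterns.

\emph{Spin-dependent drives.} Assume $\eta\ge4\sqrt E/(\ve\sqrt N)$. Following Maurey's sampling argument \cite{Pisier1981}, we replace the average in Eq.~(\ref{eq:Sdiag}) by the mean over $R=\lceil(\ve\eta)^{-2}\rceil$ independent random times. Each entry then has variance at most $1/R$. Dividing by $\eta$, some choice of times gives a matrix $\tilde S_{ij}$ that satisfies Eq.~(\ref{eq:trunc}).

From $\|M_{ij}\|\le1$ and $\ve\le1/2$ we have $\ve\eta\le1$, so that $R\le2(\ve\eta)^{-2}\le N/(8E)$. The matrix $\tilde S_{ij}$ is thus a sum of $\lfloor N/(8E)\rfloor$ outer products of vectors in $\mathbb C^N$. Again there are at most $N^2/2$ real parameters in total, and only one pattern is needed.

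In Eq.~(\ref{eq:X}) we may set $u_1=1$, since the bracket is invariant under a common rotation of the $u_i$. Let $D=2EN^2$. In both cases there are at most $\re^{2D}$ patterns. For each of them, $X$ is a polynomial of degree at most six in $p\le D$ real variables. These variables lie on a variety defined by the quadratic unitarity conditions, whose dimension is
\begin{equation}\label{eq:dim}
p'\le(2V-1)N^2+N^2/2\le(E-\tfrac12)N^2 .
\end{equation}

\subsection{Counting the realizable fields}

We use the following theorem of Basu, Pollack, and Roy \cite{BPR2005}. Let a real variety of dimension $p'$ in $\mathbb R^p$ be defined by polynomials of degree at most $\Delta$. Then $s$ polynomials of degree at most $\Delta$ take at most
\begin{equation}\label{eq:BPR}
\Delta(2\Delta-1)^{p-1}\sum_{j=0}^{p'}\binom sj4^j
\end{equation}
different sign patterns on it.

We regard $\sqrt NX$ and $\sqrt NU$ as vectors in $\mathbb R^D$. The latter has length $\sqrt{D/2}$, and by Eq.~(\ref{eq:XU}) their distance is at most $\ve\sqrt{2D}$. So $\sqrt NX$ lies in the ball of radius $2\sqrt D$. The unit cubes of the integer grid that meet this ball lie within radius $3\sqrt D$. Comparing volumes, there are at most $(18\pi\re)^{D/2}<13^D$ of them.

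We divide each unit cube into cells of side $1/m$. The cell containing $\sqrt NX$ is determined by the signs of $s=D(m+1)$ polynomials, namely the coordinates minus the grid values. Moreover,
\[
\sum_{j\le p'}\binom sj4^j\le m^{p'}(1+4/m)^s\le m^{p'}\re^{8D}.
\]
By Eq.~(\ref{eq:BPR}) with $\Delta=6$, the number of cells reached by all patterns together is at most
\begin{equation}\label{eq:cells}
\re^{2D}\,13^D\,11^D\,\re^{8D}\,m^{(E-1/2)N^2}\le\re^{15D}m^{(E-1/2)N^2}.
\end{equation}
A cell has diameter $\ve\sqrt D$. If $U$ and $U'$ lead to the same cell, then $\sqrt NU$ and $\sqrt NU'$ are at distance at most $4\ve\sqrt D$. On every link, this gives $\|U_{ij}-U'_{ij}\|_2\le\rho\sqrt N$ with $\rho=\sqrt{32E}\,\ve$.

It remains to bound the Haar measure of the ball $\|U-1\|_2\le\rho\sqrt N$ in U($N$). By Weyl's formula, the eigenvalues $z_a$ have the density $\prod_{a<b}|z_a-z_b|^2/N!$ relative to the uniform distribution. In the ball,
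\[
\sum_{a<b}|z_a-z_b|^2\le N\sum_a|z_a-1|^2\le N^2\rho^2 .
\]
By the inequality of arithmetic and geometric means, the product is then at most $(2\rho)^{N^2-N}$. Also, each $z_a$ is confined to a fraction $\rho\sqrt N/2$ of the circle. The measure of the ball is thus at most
\begin{equation}
(2\rho)^{N^2}(\sqrt N/4)^N/N!\le(2\rho)^{N^2}.
\end{equation}

Each cell therefore accounts for fields of measure at most $(2\rho)^{EN^2}$. Multiplying by Eq.~(\ref{eq:cells}), all realizable fields together have measure at most
\begin{equation}
\left[\re^{60E}(128E)^E/m\right]^{N^2/2}.
\end{equation}
This is at most $\re^{-N^2}$ once $m\ge\re^{60E+2}(128E)^E$. We have proved (iii) with $\ve_0=1/m$ and $C=2m\sqrt E$, and the bound in (iv) with $C=4m\sqrt E$. For scalar drives, only the inequality $\sum_\nu|f_{ij}(\nu)|^2\le1$ was used. Statement (iii) hence remains true if the tunneling is modulated as well, with $|J_{ij}(t)|\le J$.

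\subsection{Fixed waveform in the square lattice}

Finally, consider an $\ell\times\ell$ patch of the square lattice, with $V=\ell^2$ and $E=2\ell(\ell-1)$, and fix the waveform. As the levels are integers, there are only countably many possible matrices $S_{ij}$. For each choice, the exactly realized fields have the form (\ref{eq:X}) with $\tilde S_{ij}=S_{ij}/\eta$. This expression is unchanged when $y_i$ and $u_i$ are multiplied from the right by the same diagonal unitary. Its image thus has dimension at most $V(2N^2-N)+1$. For $\ell>2N$, this is less than the dimension $EN^2$ of the space of gauge fields. The exactly realized fields are then a countable union of sets of measure zero, as stated in the main text.

\end{document}
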